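\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=0.95in]{geometry}
\def\calP{\mathcal{P}}
\def\calH{\mathcal{H}}
\def\calT{\mathcal{T}}
\def\spm{\mathit{SPM}}
\def\tO{\widetilde{O}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{Exact Shortest Path Queries in Polygonal Domains\\ with Almost Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a polygonal domain $\calP$ with $n$ vertices, a two-point query asks for a Euclidean shortest path in $\calP$ between two points $s$ and $t$. Mitchell asked whether such queries can be answered exactly in sublinear time with subquadratic space. The known general data structures with sublinear query time use about $n^5$ space or more. We show that, for every constant $\epsilon>0$, space $O(n^{1+\epsilon})$ suffices for query time $n^{1-\Omega(\epsilon)}$ in two settings. In the first, $s$ is a vertex of $\calP$ or one of $O(n)$ points given in advance, $t$ is arbitrary, and the time bound is worst-case. More generally, we obtain query time $Q$ with $O(n^{2+\epsilon}/Q)$ space for all $\sqrt n\le Q\le n$, up to logarithmic factors. In the second, both points are arbitrary and every answer is exact, and the time bound holds in expectation when the points are drawn independently from a fixed distribution, such as the uniform one. Both results hold for any number of holes.
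\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\calP$ be a closed polygonal region in the plane with $n$ vertices and $h$ holes. We wish to store $\calP$ so that the length of a shortest path between two query points $s,t\in\calP$ can be found quickly. For $h=0$, linear space and $O(\log n)$ query time suffice~\cite{GH}. For general $h$, one can store only $\calP$ and spend $O(n\log n)$ time per query~\cite{HS99}, but every known way to save a polynomial factor in the query time needs far more space. In his survey~\cite{Mit}, Mitchell asked whether exact two-point queries can be answered in sublinear time with subquadratic space.

To our knowledge, this was unknown even when $s$ and $t$ are both vertices of $\calP$, and even on average over the queries. We obtain the following results (see Table~\ref{tab:results}). Throughout, $\epsilon>0$ is an arbitrarily small constant and $\tO(\cdot)$ hides polylogarithmic factors.

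\begin{itemize}
\item Suppose that $s$ is a vertex, or one of $O(n)$ further \emph{sites} given in advance, and that $t$ is any point of $\calP$. For every $1\le r\le\sqrt n$, we answer queries in $\tO(n/r)$ worst-case time with $O(n^{1+\epsilon}r)$ space. Any query time $n^{\delta}$ with $\delta>0$ is possible with $n^{2-\Omega(\delta)}$ space (Theorem~\ref{thm:site}).

\item Suppose that $s$ and $t$ are both arbitrary. With $\tO(nr^{17})$ space, we answer every query exactly, and the expected time for two independent random points is $\tO(n/r)$ (Theorem~\ref{thm:general}). The distribution can be any one that is known in advance and gives probability zero to every line. Only the query is random; the domain is worst-case.
\end{itemize}

In both settings, almost linear space gives polynomially sublinear query time. Thus Mitchell's question has a positive answer when one endpoint is a site, and it has a positive answer for all but an $n^{-\Omega(1)}$ fraction of arbitrary pairs. We do not settle it for the worst arbitrary pair.

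\begin{table}[h]
\centering
\caption{Exact shortest path queries when $h$ may be as large as $\Theta(n)$.}
\label{tab:results}
\vspace{0.1in}
\begin{tabular}{l|ll|ll}
\toprule
 & \multicolumn{2}{c|}{Previous} & \multicolumn{2}{c}{Ours}\\
 & Space & Query & Space & Query\\
\midrule
Vertex to point & $O(n)$ \cite{HS99} & $O(n\log n)$ & $O(n^{1+\epsilon}r)$ & $\tO(n/r)$, for $r\le\sqrt n$\\
 & $O(n^2)$ \cite{HS99} & $O(\log n)$ & $O(n^{2+\epsilon}/b)$ & $\tO(b^{3/2})$\\
\midrule
Point to point & $O(n^{5+\epsilon}r^4)$ \cite{BMS} & $\tO(n/r)$ & $\tO(nr^{17})$ & $\tO(n/r)$ expected\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Previous work.}
Chiang and Mitchell~\cite{CM} obtained $O(\log n)$ query time with $O(n^{11})$ space, and $O(n^{1-\delta}\log n)$ query time with $O(n^{5+10\delta+\epsilon})$ space. De Berg, Miltzow, and Staals~\cite{BMS} reduced the first space bound to $O(n^{10+\epsilon})$ and gave the tradeoff in Table~\ref{tab:results}. When $s$ is on the boundary of $\calP$, Wang~\cite{Wang} recently achieved $O(\log^2n)$ query time with $O(n^5\log n)$ space, using shortest path map equivalence decompositions. When both points are on the boundary, Bae and Okamoto~\cite{BO} obtained sublinear time with $O(n^{3+\epsilon})$ space.

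Smaller structures are known, but their query time can be linear. With $O(n^2)$ space, a query takes $O(h\log n)$ time~\cite{GMS}, or $O(q\log n)$ time if one of the points sees only $q$ vertices~\cite{CDK}. Query time $O(h\log n)$ is also possible with $O(n+h^5)$ space~\cite{CM}. Almost linear space and fast queries are known for approximate distances among obstacles~\cite{Tho} and for exact distances in planar graphs~\cite{CGMW}. The latter result rests on small vertex separators, which a visibility graph need not have.

\subsection{An overview of our approach}

Both data structures identify a small part of $\calP$ that contains the relevant portion of the path, and then run a single-source algorithm in that part. Both use a new structural fact: the holes can be connected by segments of which every shortest path crosses only $O(\sqrt h\log n)$, no matter how often the path turns. Bounds of this kind were known for straight rays~\cite{CEG,HS95}. Our proof combines the reweighting method of Chazelle and Welzl~\cite{CW} with a count of the faces formed by a random sample of paths.

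For a site $s$, we cut its shortest path map into regions of size $b$ and keep only a short description of each region's boundary. A query finds the region of $t$, rebuilds its boundary, and uses the connecting segments to recover the obstacles inside. The boundaries consist of shortest paths that are too long to store. We store each one only until it reaches a vertex of a sparser set of sources, and recover the rest by a recursive query. The binary search over cycles and the use of recursion are inspired by planar distance oracles~\cite{CGMW,GMWW}. Hitting sets of long paths~\cite{UY} take the place of separators.

For arbitrary points, we first extend Matou\v{s}ek's partition method~\cite{Mat92} from lines to shortest paths. This covers most of $\calP$ by connected pieces of which every shortest path meets few. We then show that, for a typical pair of pieces, \emph{all} shortest paths between them with not too many vertices together use only a small part of $\calP$. The reason is topological. Shortest paths cross at most once, and by a theorem of Przytycki~\cite{Prz}, a sphere with $k$ punctures carries only $O(k^2)$ non-homotopic arcs with this property.

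\paragraph{Outline.}
After the preliminaries in Section~\ref{sec:pre}, we connect the holes in Section~\ref{sec:bridge} and divide shortest path maps in Section~\ref{sec:region}. The two data structures are given in Sections~\ref{sec:site} and~\ref{sec:general}.

\section{Preliminaries}
\label{sec:pre}

We work in the real RAM model. The holes and the exterior of $\calP$ are the \emph{obstacles}; their boundaries are pairwise disjoint. Let $V$ be the set of \emph{obstacle vertices}, and let $d(s,t)$ be the length of a shortest $s$-$t$ path in $\calP$. A shortest path turns only at obstacle vertices. Single points and segments of $\calP$ count as shortest paths.

A \emph{visibility edge} is a segment in $\calP$ joining two obstacle vertices, and a \emph{chord} is a maximal segment in $\calP$. Two segments \emph{cross} if they meet in a single point interior to both. A path crosses a segment if one of its edges does.

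\paragraph{Shortest path maps.}
The map $\spm(s)$ divides $\calP$ into cells. Each cell is star-shaped about a \emph{root} $v\in V\cup\{s\}$, and $d(s,t)=d(s,v)+|vt|$ for its points $t$. The edges of the map are pieces of obstacle edges, extensions of shortest paths beyond obstacle vertices, and hyperbolic \emph{bisector curves}. The map has size $O(n)$, can be built in $O(n\log n)$ time, and answers distance queries from $s$ in $O(\log n)$ time~\cite{HS99}. We also run this algorithm on closed polygonal subsets of $\calP$, treating pinch points and isolated edges as passages of infinitesimal width.

\paragraph{General position assumption.}
We assume that no three obstacle vertices are collinear, and that the shortest path from an obstacle vertex or a site to any obstacle vertex is unique.

\begin{observation}\label{obs:meet}
Let $x$ and $y$ be common points of two shortest paths $\alpha$ and $\beta$. Suppose that $\alpha$ is a segment, or that each of $x,y$ is an obstacle vertex or an interior point of $\alpha$. Then $\alpha$ and $\beta$ coincide between $x$ and $y$.
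\end{observation}
\begin{proof}
The case of a segment is clear. Otherwise, suppose that the two subpaths first diverge at $x'$ and last rejoin at $y'$. Exchanging them turns $\alpha$ into another shortest path. If $x'$ is interior to $\alpha$, then $\alpha$ or the new path turns at $x'$. So $x'\in V$ in all cases, and likewise $y'\in V$. This contradicts uniqueness.
\end{proof}

A \emph{basic path} is a segment in $\calP$ or a shortest path between two obstacle vertices. Every shortest path consists of at most three basic paths. By Observation~\ref{obs:meet}, a basic path meets any shortest path in a connected (possibly empty) set. Hence, when basic paths are drawn one at a time, the $j$-th creates at most $j$ new faces. So $k$ basic paths divide the plane into $O(k^2)$ faces.

\begin{observation}\label{obs:hit}
For $1\le k\le n$, some set of $O((n/k)\log n)$ obstacle vertices meets every shortest path that contains at least $k$ obstacle vertices. We call it a \emph{$k$-hitting set}.
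\end{observation}
\begin{proof}
It suffices to hit the at most $n^2$ such paths with both endpoints in $V$, and the greedy algorithm does so.
\end{proof}

\section{Bridging the holes}
\label{sec:bridge}

\begin{lemma}\label{lem:tree}
There are $h$ visibility edges that connect all obstacles, such that every shortest path crosses $O(\sqrt h\log n)$ of them.
\end{lemma}
\begin{proof}
Call two chords equivalent if they cross the same visibility edges; there are $n^{O(1)}$ classes. Let $\Gamma$ consist of one chord per class and all shortest paths between obstacle vertices. It suffices to prove the bound for $\Gamma$.

We maintain weights on $\Gamma$, initially $1$, and a partition of the obstacles into groups, initially singletons. Suppose that there are $j\ge2$ groups and that the total weight is $W$. Call a visibility edge \emph{useful} if it joins different groups. We claim that some useful edge is crossed by paths of total weight $O(W\log n/\sqrt j)$.

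Suppose that every useful edge is crossed by weight at least $\delta W>0$. Draw $k=\lceil3\ln n/\delta\rceil$ paths at random according to the weights. With positive probability, every useful edge is crossed by one of them; fix such a sample. Let $\Sigma$ consist of the sample and of every obstacle edge in whose interior a sampled chord ends. These are at most $3k$ basic paths, so they form $O(k^2)$ faces in the plane. The interior of each obstacle lies in a single face.

We show that obstacles of different groups lie in different faces. Otherwise, join two such obstacles by a curve in their face that avoids $V$. Some subarc of it runs through a component $C$ of $\operatorname{int}\calP\setminus\bigcup\Sigma$, between obstacle edges $e$ and $e'$ of different groups. If $\bigcup\Sigma$ meets the relative interior of an obstacle edge, then it contains that edge. Hence $e$ and $e'$ lie entirely on the boundary of $C$. Take the taut path in $C$ from an endpoint of $e$ to an endpoint of $e'$. It turns only at reflex corners of $C$. These are obstacle vertices, because a sampled path or an obstacle edge passes straight through every other boundary point of $C$. So the taut path consists of visibility edges that no sampled path crosses. One of them is useful, a contradiction.

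Therefore $j=O(k^2)$, that is, $\delta=O(\log n/\sqrt j)$, which proves the claim. We select the edge given by the claim, merge its two groups, and double the weight of every path that crosses it. After $h$ steps, the total weight is at most
\[
|\Gamma|\prod_{j=2}^{h+1}\bigl(1+O(\log n/\sqrt j)\bigr)=|\Gamma|\cdot2^{O(\sqrt h\log n)}.
\]
A path that crosses $c$ selected edges has weight $2^c$, and the lemma follows.
\end{proof}

\paragraph{Bridges.}
The selected edges may cross each other. Starting from the graph $\partial\calP$, we process them one at a time. We cut the current edge where it meets the current graph, and we add each resulting segment that joins two different components. The $h$ added segments are the \emph{bridges}. Together with $\partial\calP$, they form a connected plane graph $\calH$ of size $O(n)$.

\paragraph{A triangulation.}
Cutting $\calP$ along the bridges gives a weakly simple polygon. Such a polygon has a Steiner triangulation with $O(n)$ triangles in which every interior segment meets $O(\log n)$ triangles~\cite{HS95}. Let $\calT$ be the subdivision of $\calP$ formed by these triangles. Its vertices and relatively open edges are called \emph{elements}. Let $N=\Theta(n)$ be their number.

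\begin{lemma}\label{lem:stab}
A shortest path with fewer than $K$ obstacle vertices meets $O((K+\sqrt h\log n)\log n)$ elements.
\end{lemma}
\begin{proof}
Removing the obstacle vertices and the endpoints leaves at most $K$ open segments. Suppose that one of them, $\sigma$, crosses $c$ selected edges. Shorten $\sigma$ slightly and shift it infinitesimally to each side on which $\calP$ lies. A shifted copy crosses at most $c$ bridges, and hence $O((c+1)\log n)$ edges of $\calT$. Every edge crossed by $\sigma$ is crossed by a copy, and every vertex on $\sigma$ has an incident edge crossed by a copy. The edges that overlap $\sigma$ are separated by vertices on $\sigma$. Summing over the segments and applying Lemma~\ref{lem:tree} gives the bound.
\end{proof}

\section{Dividing a shortest path map}
\label{sec:region}

Fix a source $s$. We divide $\spm(s)$ along fundamental cycles of a shortest path tree, as is customary for planar graphs~\cite{LT}.

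\paragraph{The graph $G_s$.}
Join the root of each cell to all vertices of the cell, as in~\cite{BMS}, and then erase the bisector curves. No shortest path from $s$ continues past a vertex of the map outside $V\cup\{s\}$, so each added segment contains $O(1)$ vertices. Each face in $\calP$ is now one sector of a cell, or two sectors glued along an erased curve. Next, enclose $\calP$ in a large triangle, join its corners to obstacle vertices by three non-crossing segments, and triangulate the rest of the triangle.

The result is a plane straight-line graph $G_s$ of size $O(n)$, all of whose faces have $O(1)$ edges. Its edges that are not contained in $\calP$ are \emph{hidden}. For every point $t$ of a closed face $f\subseteq\calP$,
\begin{equation}\label{eq:face}
\text{some vertex $v\in V\cup\{s\}$ of $f$ satisfies $\overline{vt}\subseteq f$ and $d(s,t)=d(s,v)+|vt|$.}
\end{equation}

Let $\tau$ be the spanning tree of $G_s$, rooted at $s$, in which each vertex of the map is attached to its predecessor on a shortest path and the corners are attached by the three segments. Every vertex outside $V\cup\{s\}$ is a leaf. The \emph{root path} of a vertex is its path from $s$ in $\tau$. It is a shortest path, possibly followed by one hidden edge.

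\paragraph{Regions.}
The edges not in $\tau$ form a spanning tree of the dual graph, of bounded degree. Delete some of these edges, called \emph{cut edges}. The union of the closed faces in each remaining component is a \emph{region}. If every region is incident to $O(1)$ cut edges, we speak of a \emph{division}.

Given $k$ \emph{marked} faces, there is a division into $O(k)$ regions in which each marked face is a region by itself. Indeed, it suffices to isolate the marked nodes of the dual tree and the branching nodes of the subtree that they span. For any $1\le b\le n$, we can mark $O(n/b)$ nodes whose removal leaves components of size at most $b$. This gives a \emph{$b$-division}, which has $O(n/b)$ regions of at most $b$ faces each.

\begin{lemma}\label{lem:region}
A region $R$ with $k$ faces has $O(1)$ paths, called \emph{walls}, with the following properties.
\begin{enumerate}
\item Each wall lies in $R$, has $O(k)$ edges, and is a final portion of the root path of an endpoint of a cut edge of $R$. The boundary $\partial R$ consists of the cut edges of $R$ and the edges that lie on an odd number of walls.
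\item Call $a\in V\cup\{s\}$ an \emph{entry} of $R$ if it is the first vertex of a wall, or if $a=s\in R$. Let $d_R$ be the distance within $\calP\cap R$. If $t$ is in a face of $R$ contained in $\calP$, then $d(s,t)=\min_a\bigl(d(s,a)+d_R(a,t)\bigr)$, where $a$ ranges over the entries.
\end{enumerate}
\end{lemma}
\begin{proof}
Glue the faces of $R$ along the uncut edges not in $\tau$. This gives a disk whose boundary walk has $O(k)$ edges. The walk alternates between the cut edges of $R$ and $O(1)$ walks in $\tau$. The edges used an odd number of times by a walk in $\tau$ form the tree path between its ends. Splitting each such path at its highest vertex gives the walls, some of which may be single vertices. This proves the first statement.

For the second, take $v$ from~\eqref{eq:face} and follow $\tau$ from $v$ towards $s$. While the current vertex is interior to $R$, the next edge lies in $R$. So we reach $s$ or a vertex of a wall without leaving $R$. In the latter case, we continue along that wall to an entry. Hence the minimum is at most $d(s,t)$. It is at least $d(s,t)$ because each term is the length of a path in $\calP$.
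\end{proof}

\section{Queries from a site}
\label{sec:site}

Let $S\supseteq V$ be a set of $m$ sites in $\calP$. Fix an integer $1\le b\le n$, and put $Q=\min\{b+\sqrt h,\ b^{3/2}\}$.

\subsection{Two subroutines}

The first subroutine will decide on which side of a long cycle a point lies. The second recovers the contents of a region from its boundary.

\begin{lemma}\label{lem:parity}
For an obstacle vertex $z$, there is a structure of size $O(n\log^2n)$ that, given $v\in V$ and a point $t$, counts in $O(\log^4n)$ time the edges of the shortest $z$-$v$ path hit by the upward ray from $t$.
\end{lemma}
\begin{proof}
Decompose the shortest path tree of $z$ into heavy paths, and build a balanced binary tree on each. This yields canonical subpaths of total size $O(n\log n)$ such that each path from $z$ is an edge-disjoint union of $O(\log^2n)$ of them. Store the edges of each canonical subpath in a segment tree. Since they do not cross, those above $t$ can be counted in $O(\log^2n)$ time.
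\end{proof}

\begin{lemma}\label{lem:extract}
There is a structure of size $O(n^2/b)$, shared by all sources, with the following property. Given $\partial R$ for a region $R$ of a $b$-division, and $O(1)$ words stored for $R$, we can construct $\calP\cap R$ in $\tO(Q)$ time.
\end{lemma}
\begin{proof}
We store whether $R$ is bounded. An obstacle edge that meets $R$ but has no endpoint in $R$ contains $s$ or a leaf of $\tau$ on $\partial R$. Such a leaf is an endpoint of a cut edge of $R$. So there are $O(1)$ such obstacle edges, and we store them too.

It now suffices to list the $O(b)$ obstacle vertices interior to $R$. We then know all obstacle edges that meet $R$. We overlay them with $\partial R$ and classify the faces and edges by point location, in $\tO(b)$ time. We give two ways to list the vertices.

For the first, we use triangle range reporting on $V$. With $O(n^2/b)$ space, a query takes $\tO(\sqrt b)$ time plus the output size~\cite{Mat93}. Cutting $R$ into $O(b)$ triangles, after clipping it to a bounding box, gives $\tO(b^{3/2})$ time.

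For the second, we search $\calH$. Cut each bridge at its interior points that are vertices of $\partial R$ or crossings with edges of $\partial R$. The bridges have disjoint interiors, and apart from hidden edges, $\partial R$ lies on $O(1)$ shortest paths. By Lemma~\ref{lem:tree}, the number of cut points is therefore $\kappa=O(b+\sqrt h\log n)$.

An uncut bridge either lies in $R$ or has its interior outside $R$. To count those in $R$, replay the construction of $\calH$ and consider the components of the intersection of the current graph with $R$. Initially there are $O(b)$ components. A cut bridge adds at most one per cut point, an uncut bridge outside $R$ changes nothing, and an uncut bridge in $R$ merges two. Hence $O(b+\kappa)$ uncut bridges lie in $R$, and $\calH\cap\operatorname{int}R$ has $O(b+\kappa)$ edges.

Preprocess each face of $\calH$ for $O(\log n)$-time ray shooting, using $O(n)$ space in total~\cite{CEG,HS95}. Walk along $\partial R$ by repeated ray shooting, staying infinitesimally inside $R$. Each shot ends at a corner of $R$ or at an edge of $\calH$ that enters $\operatorname{int}R$. Since $\calH$ is connected, a graph search from these edges finds all of $\calH\cap\operatorname{int}R$. The only exception is $\calH\subset\operatorname{int}R$, in which case $n=O(b)$ and we test every vertex. The time is $\tO(b+\kappa)$.
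\end{proof}

\subsection{The data structure}

Fix an integer constant $L>1/\epsilon$, and let $k_i=\lceil b^{i/L}\rceil$. Put $V_0=S$, and let $V_i$ be a $k_i$-hitting set for $1\le i\le L$. The vertices of $V_L$ are the \emph{landmarks}. Besides the structure of Lemma~\ref{lem:extract}, we store the following.

For each landmark $z$, we store $\spm(z)$ and the structure of Lemma~\ref{lem:parity}. For each level $i<L$ and each $s\in V_i$, we compute a $b$-division of $G_s$ and keep only these items:
\begin{enumerate}
\item a centroid decomposition of the bounded-degree tree formed by the regions and the cut edges;
\item for each cut edge, its endpoints, and which of its two sides is inside its fundamental cycle;
\item for each endpoint $p$ of a cut edge, the last vertex $\hat p\in V\cup\{s\}$ of its root path, and the path from $s$ to $\hat p$ up to its first vertex in $V_{i+1}$ (the whole path if there is none);
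\item for each region, the last vertices and edge counts of its walls, its entries $a$ with the distances $d(s,a)$, and the words required by Lemma~\ref{lem:extract}.
\end{enumerate}

\paragraph{Space analysis.}
A source at level $i<L$ uses $O(k_{i+1}n/b)$ space. So level $0$ uses $O(mnb^{1/L}/b)$ space, and each level $0<i<L$ uses
\[
O\Bigl(\frac{n\log n}{k_i}\cdot\frac{k_{i+1}\,n}{b}\Bigr)=\tO(n^2b^{1/L}/b).
\]
The landmarks use $\tO(n^2/b)$. The total is $O(mn^{1+\epsilon}/b)$.

\subsection{The query algorithm}

A \emph{handle} of a shortest $s$-$t$ path is the list of its vertices up to the first landmark $z$, or all of them if there is none. It has $O(b)$ vertices, and the rest of the path is represented by $\spm(z)$. From the handle of a path that ends at an obstacle vertex, we can list its last $O(b)$ edges in $O(b)$ time by following parent pointers. We can also count its edges above a point in $\tO(b)$ time by Lemma~\ref{lem:parity}.

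A query at level $i$ receives $s\in V_i$ and $t\in\calP$, and returns $d(s,t)$ and a handle. At level $L$, it consults $\spm(s)$. At a level $i<L$, we can obtain a handle of the root path of any vertex $\hat p$ of item~3. If the stored portion stops at $w\in V_{i+1}$, we query $(w,\hat p)$ at level $i+1$, concatenate, and truncate at the first landmark. By uniqueness, this is indeed the root path. The query then has two steps.

\paragraph{Finding the region.}
Move $t$ infinitesimally, in a generic direction, into the interior of $\calP$. Consider a cut edge $pq$. The point $t$ is inside the fundamental cycle of $pq$ exactly when its upward ray hits $pq$ and the root paths of $p$ and $q$ an odd number of times in total. Two handles thus tell us on which side of $pq$ in the dual tree the face of $t$ lies. After $O(\log n)$ such tests in the centroid decomposition, we know the region $R$ containing this face. The face is contained in $\calP$.

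\paragraph{Solving the problem in the region.}
With $O(1)$ more handles, we list the walls of $R$ and obtain $\partial R$. We construct $\calP\cap R$ by Lemma~\ref{lem:extract}, and run the algorithm of~\cite{HS99} in it from each entry. By Lemma~\ref{lem:region}, this gives $d(s,t)$, an optimal entry $a$, and a path from $a$ to $t$ with $O(b)$ edges.

The entry $a$ is $s$ or lies on a root path whose handle we have. If that handle ends at a landmark before $a$, it is also a handle for $t$. Otherwise it contains the path from $s$ to $a$. We then append the path from $a$ to $t$ and truncate at the first landmark.

\paragraph{Time analysis.}
The query time $T_i$ at level $i$ satisfies $T_i=O(\log n)\cdot T_{i+1}+\tO(Q)$ and $T_L=O(\log n)$. Since $L$ is a constant, $T_0=\tO(Q)$. We have proved the following.

\begin{theorem}\label{thm:site}
Let $S\supseteq V$ be a set of $m$ sites and let $1\le b\le n$. In polynomial time, we can build a data structure of size $O(mn^{1+\epsilon}/b)$ that computes $d(s,t)$, for any $s\in S$ and $t\in\calP$, in $\tO(\min\{b+\sqrt h,\ b^{3/2}\})$ worst-case time. A shortest path can then be listed in constant time per edge.
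\end{theorem}

\begin{corollary}
For $m=O(n)$ and $1\le r\le\sqrt n$, space $O(n^{1+\epsilon}r)$ suffices for query time $\tO(n/r)$. In particular, $O(n^{3/2+\epsilon})$ space suffices for query time $\tO(\sqrt n)$.
\end{corollary}

\section{Queries between arbitrary points}
\label{sec:general}

Let $\mu$ be a probability measure on $\calP$ under which every line has measure zero. Fix $2\le r\le n^{1/17}$, and assume that $n$ is large. We also fix an obstacle vertex $o$ and the graph $G=G_o$ of Section~\ref{sec:region}. A \emph{curve} in this section is a shortest path or a hidden edge of $G$. A \emph{cell} is an open connected subset of the plane whose boundary lies on $O(1)$ curves. Cells may overlap obstacles.

\subsection{Pieces that shortest paths rarely meet}

We begin with a cutting lemma for shortest paths.

\begin{lemma}\label{lem:cut}
Let $\Gamma$ be a weighted set of $n^{O(1)}$ basic paths and hidden edges, of total weight $W$. For every integer $k\ge1$, there are $O(k^4)$ cells that cover $\calP$ up to measure zero, each of which is met by members of $\Gamma$ of total weight $O(W\log n/k)$.
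\end{lemma}
\begin{proof}
Draw $k$ members of $\Gamma$ at random according to the weights. We construct cells that avoid the sample and belong to a family of $n^{O(1)}$ sets that does not depend on the sample. By a union bound, with probability at least $1/2$, every set of that family that avoids the sample is met by weight $O(W\log n/k)$. This will prove the lemma.

Two sampled paths meet in a point, in a subpath, or not at all. Call the ends of these intersections and the ends of the sampled paths \emph{special}. Mark one closed face of $G$ containing each special point, and one containing each sampled hidden edge. Take a division into $O(k^2)$ regions that isolates the marked faces.

Marked faces outside $\calP$ are discarded. A marked face in $\calP$ is cut into $O(1)$ triangles in a fixed way. Each sampled path meets the interior of such a triangle in at most one segment. We triangulate the arrangement of the supporting lines within the triangle. This gives $O(k^2)$ open triangles per face, with corners from a fixed set of polynomial size.

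Now let $R$ be any other region. Its interior contains no special point and meets no sampled hidden edge. So the union of the sample meets $\operatorname{int}R$ in pairwise disjoint open subpaths with both ends on $\partial R$. Call them \emph{strands}. The components of $\operatorname{int}R$ minus the strands are our remaining cells.

By Lemma~\ref{lem:region}, $\partial R$ splits into $O(1)$ disjoint \emph{sides}, each a point, an open shortest path, or an open hidden edge. A sampled path meets each side in a connected set. Hence there are $O(k)$ strands and $O(k)$ cells in $R$, and the two ends of a strand lie on different sides. A cell borders at most two strands that join the same two sides, since three such strands would form a $K_{3,3}$ minor with the cell and the two sides. So each cell is a component of the complement of $\partial R$ and $O(1)$ members of $\Gamma$. As $R$ is determined by $O(1)$ edges of $G$, there are $n^{O(1)}$ such sets.
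\end{proof}

The next lemma follows Matou\v{s}ek's method of reweighting and test sets~\cite{Mat92}.

\begin{lemma}\label{lem:pieces}
There is a list of $\rho=O(r^9\log^4n)$ cells, called \emph{pieces}, such that every curve meets at most $\rho/r^2$ of them. Moreover, all of $\calP$ except a set of measure at most $1/r$ is divided among the pieces, so that each piece is \emph{assigned} a subset of itself of the same positive measure $\theta\le1/\rho$.
\end{lemma}
\begin{proof}
Let $k=\lceil Cr^2\log n\rceil$ for a large constant $C$. Let $c_1k^4$ bound the number of cells in Lemma~\ref{lem:cut}, and put $\theta=1/(c_1rk^4)$. Choose a set $Y\supseteq V$ of polynomial size that meets every open triangle of measure at least $c_2\theta$, where $c_2$ is a small constant~\cite{HW}. Let $\Gamma$ consist of the shortest paths between obstacle vertices, the hidden edges, and the chords on lines through two points of $Y$. Give each member weight $1$.

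While the unassigned measure is at least $1/r$, apply Lemma~\ref{lem:cut}. Some cell has unassigned measure at least $\theta$, and we make it the next piece. We assign to it its unassigned points to the left of a vertical line, chosen so that their measure is exactly $\theta$. We then double the weight of every member of $\Gamma$ that meets the piece. The process stops after $\rho=\Theta(1/\theta)$ steps. Each step multiplies the total weight by $1+O(\log n/k)$, so each member of $\Gamma$ meets $O(\log n+\rho\log n/k)=O(\rho\log n/k)$ pieces.

It remains to prove the same bound for an arbitrary segment $\sigma\subseteq\calP$; a large $C$ then gives the lemma. The pieces are open. So after splitting $\sigma$ at its at most two obstacle vertices, perturbing, and extending, we may assume that $\sigma$ is a chord on a generic line $f=0$, with $f$ affine.

The affine functions that weakly agree with $f$ in sign on $Y$ form a pointed three-dimensional cone. Write $f=f_1+f_2+f_3$, where the $f_i$ lie on independent extreme rays of this cone. Each $f_i$ vanishes at two points of $Y$. The convex sets $U^+=\{f_1,f_2,f_3\ge0\}$ and $U^-=\{f_1,f_2,f_3\le0\}$ cover $Y$ and lie on opposite sides of the line. By convexity, an obstacle edge that leaves $U^+\cup U^-$ runs from one set to the other. This applies to the edges $e$ and $e'$ on which $\sigma$ ends.

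Thus $e$, $e'$, $\partial U^+$, and $\partial U^-$ enclose a polygon $F\supseteq\sigma$ with $O(1)$ sides. No other obstacle edge enters $F$, since it would cross $\sigma$. Hence $F\subseteq\calP$, and $\partial F$ lies on $O(1)$ members of $\Gamma$. The interior of $F$ avoids $Y$, so $\mu(F)<\theta$. A piece is connected and has measure at least $\theta$. Therefore every piece that meets $\sigma$ also meets $\partial F$.
\end{proof}

Pieces may overlap or repeat; we distinguish them by their positions in the list. The \emph{frame} of a piece $A$ consists of the $O(1)$ curves covering $\partial A$ and one point of $A\cap\calP$. If $A$ meets a piece $B$, then either $\partial A$ meets $B$ or $B\subseteq A$. So the frame of one of them meets the other. In particular, only $O(\rho^2/r^2)$ pairs of pieces intersect.

\subsection{The paths between two pieces}

By Lemma~\ref{lem:stab}, there is $K=\Theta(n/(r^2\log n))$ such that a shortest path with fewer than $K$ obstacle vertices meets at most $N/r^2$ elements of $\calT$. We call such a path \emph{light}. A path \emph{stabs} an edge of $\calT$ if it crosses it, and it stabs a vertex if the vertex is an interior point of the path. For disjoint pieces $A$ and $B$, let $E(A,B)$ be the set of elements stabbed by at least one light path from $A$ to $B$. Our goal is to show that these sets are small on average. We use the following result.

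\medskip
\noindent\textbf{Przytycki's theorem}~\cite[Theorem~1.2]{Prz}. \emph{On a connected oriented punctured surface of finite type with Euler characteristic $\chi<0$, a set of essential simple arcs between punctures that are pairwise non-homotopic and pairwise intersect at most once has size at most $2|\chi|(|\chi|+1)$.}
\medskip

Let $A$ and $B$ be disjoint pieces, or the same piece. An \emph{$A$-$B$ link} is a light path that consists of a half-open segment in $A$, a nonempty closed middle part disjoint from $A\cup B$, and a half-open segment in $B$. The two segments are its \emph{stubs}. A triple $(A,B,g)$ is \emph{linked} if the element $g$ is disjoint from $A\cup B$ and is stabbed by an $A$-$B$ link.

\begin{lemma}\label{lem:links}
There are $O(\rho^2N/r^2)$ linked triples with $A$ and $B$ disjoint, and $O(\rho N/r)$ with $A=B$.
\end{lemma}
\begin{proof}
Fix one link for each linked triple. We use the sampling argument of Clarkson and Shor~\cite{CS}. Choose each piece with probability $p=cr^2/\rho$ and each element with probability $q=cr^2/N$, all independently, where $c$ is a small constant. Let $X$ be the number of chosen pieces and elements, so that $\mathbb E[X^2]=O(r^4)$. A linked triple $(A,B,g)$ \emph{survives} if
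\begin{itemize}
\item $A$, $B$, and $g$ are chosen;
\item no other chosen element meets its link; and
\item no other chosen piece meets its link, the element $g$, or the frames of $A$ and $B$.
\end{itemize}
The last two conditions exclude at most $N/r^2$ elements and $O(\rho/r^2)$ pieces. For small $c$, they hold with probability at least $1/2$, independently of the first. The pieces of surviving triples are pairwise disjoint, by the property of frames. They are also disjoint from the elements of surviving triples.

\smallskip
\noindent\emph{Arcs and gates.}
Shorten the stubs of the surviving links until any two are equal or disjoint. In each of their pieces $A$, pick a point $c_A$ off the stubs. As $A$ is open and connected, we can join $c_A$ inside $A$ to the free ends of the stubs, by simple paths that otherwise avoid each other and the stubs. This extends each surviving link to a simple arc from $c_A$ to $c_B$, which is a Jordan curve if $A=B$. By Observation~\ref{obs:meet}, the interiors of two links meet in a connected set. Two arcs share an extension only if they share its stub. Hence
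\begin{equation}\label{eq:conn}
\text{apart from the points $c_A$, any two arcs meet in a connected set.}
\end{equation}

Next, we give each element $g$ of a surviving triple a segment, its \emph{gate}, that the arcs of $g$ cross transversally exactly once and that all other arcs avoid. If $g$ is an edge, we shorten it slightly at both ends. If $g$ is a Steiner vertex, we take a tiny segment centered at $g$ in a generic direction. If $g$ is an obstacle vertex, we take a tiny segment centered at $g$ with one half inside the obstacle. In the last case, a shortest path through $g$ has the obstacle on a side where its angle is at most $\pi$, so the other half of the segment is on the other side of the path. The gates can be taken pairwise disjoint.

\smallskip
\noindent\emph{Triples with $A$ and $B$ disjoint.}
Puncture the sphere at the points $c_A$ and at both ends of every gate. There are at most $2X$ punctures, and at least four if such a triple survives. We consider one of $(A,B,g)$ and $(B,A,g)$ when both survive. The arcs join distinct punctures, so they are essential. Two arcs with the same ends belong to different elements $g$ and $g'$. One of them crosses the gate of $g$ once and the other avoids it. The parity of this crossing number is a homotopy invariant, so the two arcs are not homotopic.

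By~\eqref{eq:conn}, any two arcs can be perturbed to intersect at most once. Their geodesic representatives in a hyperbolic metric achieve this for all pairs simultaneously. By Przytycki's theorem, $O(X^2)$ such triples survive. Each triple survives with probability at least $p^2q/2$, so their total number is $O(r^4/(p^2q))=O(\rho^2N/r^2)$.

\smallskip
\noindent\emph{Triples with $A=B$.}
The surviving triples $(A,A,g)$ form a bipartite graph between pieces and elements. We claim that two elements $g,g'$ cannot have three common neighbors $A_1,A_2,A_3$. Suppose they do, and let $\lambda_i$ and $\lambda_i'$ be the Jordan curves of $(A_i,A_i,g)$ and $(A_i,A_i,g')$.

For $i\ne j$, both $\lambda_i\setminus\lambda_j$ and $\lambda_i'\setminus\lambda_j$ are connected by~\eqref{eq:conn}, so they lie on the same side of $\lambda_j$ as $c_{A_i}$. In particular, the curves $\lambda_i$ do not cross. Each of them separates the two ends of the gate of $g$, so they are nested on the sphere. Let $\lambda_2$ be the middle one. It separates $c_{A_1}$ from $c_{A_3}$, and hence $\lambda_1'\setminus\lambda_2$ from $\lambda_3'\setminus\lambda_2$. But the gate of $g'$ meets both of these sets and avoids $\lambda_2$, a contradiction.

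By the claim, $\sum_A\binom{\deg A}{2}\le X^2$, so the graph has $O(X^{3/2})$ edges. Each triple survives with probability at least $pq/2$, so their total number is $O(r^3/(pq))=O(\rho N/r)$.
\end{proof}

\begin{corollary}\label{cor:sum}
The sum of $|E(A,B)|$ over all pairs of disjoint pieces is $O(\rho^2n/r)$.
\end{corollary}
\begin{proof}
Each element meets at most $\rho/r^2$ pieces, so the elements that meet $A\cup B$ contribute $O(\rho^2N/r^2)$ in total. Any other element of $E(A,B)$ is stabbed within a maximal subpath that avoids $A\cup B$. Prolonged slightly at both ends, this subpath is an $A$-$B$, $B$-$A$, $A$-$A$, or $B$-$B$ link. By Lemma~\ref{lem:links}, these elements contribute $O(\rho^2N/r^2)+2\rho\cdot O(\rho N/r)$.
\end{proof}

\subsection{The data structure}

We store $\calT$ and each piece with point location structures, together with the vertical lines from Lemma~\ref{lem:pieces}. We store $\spm(z)$ for each of the $\tO(r^2)$ vertices $z$ of a $K$-hitting set $Z$. All this takes $\tO(n\rho)$ space.

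For each pair of disjoint pieces, we store the set $D(A,B)$ of the closed triangles whose boundary contains an edge of $E(A,B)$ or two vertices of $E(A,B)$. Joining two such vertices within each triangle of the second kind gives a plane graph in which each edge serves at most two triangles. Hence $|D(A,B)|=O(|E(A,B)|)$. By Corollary~\ref{cor:sum}, the total space is $\tO(\rho^2n/r)=\tO(nr^{17})$.

\paragraph{Queries.}
Given $s$ and $t$, we scan the list of pieces to find the pieces $A$ and $B$ to which they are assigned. The query is \emph{exceptional} if one of the points is unassigned or lies on an element of $\calT$, or if $A\cap B\ne\emptyset$. In that case we run the algorithm of~\cite{HS99} on $\calP$. Otherwise, let $D$ be the union of the triangles of $D(A,B)$ and the triangles containing $s$ and $t$. We compute the distance from $s$ to $t$ within $D$, and return the smaller of it and $\min_{z\in Z}\bigl(d(s,z)+d(z,t)\bigr)$.

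\paragraph{Correctness.}
Both values are at least $d(s,t)$. Consider a shortest $s$-$t$ path. If it is not light, it contains a vertex of $Z$, and the second value is $d(s,t)$. If it is light, cut it at all points where it stabs an element. Each part lies in one closed triangle. Either the part ends at $s$ or $t$, or it ends on a stabbed edge, or both of its ends are stabbed vertices. In each case the triangle is in $D$, so the first value is $d(s,t)$.

\paragraph{Time analysis.}
Let $s$ and $t$ be independent with distribution $\mu$. Scanning the pieces and $Z$ takes $\tO(r^9)=\tO(n/r)$ time. The query is exceptional with probability $O(1/r)$, and then takes $O(n\log n)$ time. Otherwise it takes $\tO(1+|E(A,B)|)$ further time. Each pair $(A,B)$ occurs with probability at most $1/\rho^2$, so the expected time is $\tO(n/r)$ by Corollary~\ref{cor:sum}.

\paragraph{Preprocessing.}
When $\mu$ is the uniform distribution, the pieces can be constructed in expected polynomial time by following the proofs above. Membership in $E(A,B)$ is an existential condition on the four coordinates of $s$ and $t$. Once the distances between obstacle vertices are known, it is described by polynomially many polynomials of constant degree. It can therefore be decided in polynomial time.

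\begin{theorem}\label{thm:general}
Let $\mu$ be a probability measure on $\calP$ that vanishes on lines, and let $2\le r\le n^{1/17}$. There is a data structure of size $\tO(nr^{17})$ that computes $d(s,t)$ exactly for all $s,t\in\calP$. If $s$ and $t$ are drawn independently from $\mu$, the expected query time is $\tO(n/r)$. A shortest path can then be listed in constant time per edge. For the uniform distribution, the structure can be built in expected polynomial time.
\end{theorem}

Taking $r=n^{2\epsilon/35}$ and applying Markov's inequality gives the following.

\begin{corollary}
For every constant $0<\epsilon\le1$, exact two-point queries can be answered with $O(n^{1+\epsilon})$ space in $O(n^{1-\epsilon/18})$ expected time. The time is $O(n^{1-\epsilon/36})$ for all pairs $(s,t)$ outside a set of measure $O(n^{-\epsilon/36})$.
\end{corollary}

\paragraph{Remark.}
If $s$ and $t$ have different distributions, we apply the theorem to their average and lose a factor of at most four. We have not tried to optimize the exponent $17$. Corollary~\ref{cor:sum} bounds only the average size of $E(A,B)$, so an individual query may still take $\Theta(n\log n)$ time. Whether $O(n^{2-\delta})$ space allows $O(n^{1-\delta})$ time for every pair of points remains open.

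\end{document}
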